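# Polynomial-Time Estimation of Optimal Decoding Failure Probabilities for Graphlike Quantum Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that the optimal (maximum-likelihood) decoder of a quantum error-correcting code fails, when faults are independent and each flips at most two detectors. This model includes planar and toric codes with independent qubit and measurement errors. For weak noise the probability is exponentially small in the code distance, and the rare-event methods in use have no polynomial running time guarantee. We give a randomized algorithm that approximates it within a factor $1\pm\varepsilon$ in time polynomial in the input length, $1/\varepsilon$, and the reciprocal of the smallest fault rate. The decoding graph and the logical observables are arbitrary, and the noise need not be weak. The algorithm covers the exponentially many logical cycles by polynomially many tilted measures, which it simulates by splitting. We also prove that the Bhattacharyya bound is tight up to a polynomial factor on every graph.

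## 1. Introduction

In their analysis of topological quantum memories, Dennis et al. (2002) described error correction for the surface code as an inference problem on a graph. By counting paths, they showed that weak noise causes a logical failure with exponentially small probability. The value of this probability determines how large a code must be. However, path counting gives only an upper bound, and plain Monte Carlo observes no failures in large codes. Bravyi and Vargo (2013) therefore introduced a rare-event method. They presented it as a heuristic and left open the derivation of rigorous bounds on running time and error.

To fix ideas, consider the toric code. Each edge of a square grid on the torus is faulty independently with probability $p$. The decoder sees which vertices meet an odd number of faulty edges. It must guess the parity of the number of faults crossing each of two fixed noncontractible cuts. We ask whether the smallest possible probability of a wrong guess can be approximated, with small relative error, in time polynomial in the size of the grid.

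We show that it can, for every $p\in(0,1/2]$ and with any graph in place of the grid.

### 1.1. Problem description

Let $G=(V,E)$ be a graph with $n\ge2$ vertices and $m$ edges. Parallel edges are allowed, but loops are not. Vertices are *detectors* and edges are *faults*. A fault that flips only one detector is attached to an extra boundary vertex. We assume that $G$ is connected, since gluing its components at a vertex does not change the problem.

Each edge has a rational rate $p_e\in(0,1/2]$ and a label $o_e\in\mathbb F_2^k$. Put $p:=\min_e p_e$. Let $X\subset E$ contain each edge $e$ independently with probability $p_e$. The *syndrome* $\partial X$ is the set of vertices of odd degree in $X$, and the *logical class* is $o(X):=\sum_{e\in X}o_e$. The quantity of interest is
$$
P_*:=\min_{\mathsf D}\ \mathbb P\big(\mathsf D(\partial X)\ne o(X)\big),
$$
where the minimum is over all maps $\mathsf D$ from syndromes to $\mathbb F_2^k$. It is attained by the maximum-likelihood decoder.

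Two fault sets with the same syndrome and different classes differ on a cycle with nonzero label. There are typically exponentially many such cycles. Moreover, one syndrome can be ambiguous along exponentially many of them, so a union bound over cycles does not give a useful proposal distribution.

### 1.2. Literature review

The method of Bravyi and Vargo (2013) runs Markov chains on failing configurations along a sequence of noise rates. It has been developed further by Beverland et al. (2025), Mullan, Weippert and Brown (2026), and Haruna and Murakami (2026). The last paper documents chains that become trapped, and tests its own chain numerically. In a different regime, where the code is fixed and the noise tends to zero, one can count the lightest failing configurations (Fowler, 2013), and stratified sampling has bounded relative error (arXiv:2612.50595). These results do not give polynomial dependence on the code size at a fixed noise rate.

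Decoding a *given* syndrome is better understood. Bravyi, Suchara and Vargo (2014) gave an exact optimal decoder for the planar code. Tobias, Breuckmann and Placke (2026) gave a sampling decoder for general graphs, with a mixing bound that depends on the syndrome. The recent approximation scheme for perfect matchings (OpenAI, 2026; Liu and Meng, 2026) yields the probability of any given syndrome; see Subsection 2.3. None of these tools finds the rare syndromes that determine $P_*$. We know of no earlier polynomial-time relative approximation of $P_*$, even for the planar code at one fixed rate below threshold.

Our proofs use several existing ideas.

- Mixtures of tilted measures are classical in rare-event simulation (Sadowsky and Bucklew, 1990). Song and Fellouris (2025) use small mixtures in which one tilt accounts for many exit regions of a random walk.
- For splitting guided by an importance function, see Dean and Dupuis (2009).
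- Feng, Fu and Guo (2026) approximate two-terminal network reliability by treating vertices in decreasing order of reliability and decomposing paths at a last exit. Section 3 uses the same order and decomposition. Their algorithm explores open paths, which have no counterpart in a syndrome.
- We replace exploration by a switching argument of the kind used for Ising models (Griffiths, Hurst and Sherman, 1970; Aizenman, 1982). The resulting bounds resemble those of Simon (1980) and van den Berg and Kesten (1985).
- The skeletons in Appendix C follow the coarse-graining method of Campanino, Ioffe and Velenik (2008).

### 1.3. Contributions and organization

**(i).** We approximate $P_*$ within a factor $1\pm\varepsilon$ in time polynomial in the input length, $1/p$ and $1/\varepsilon$ (Theorem 4.3). For every fixed lower bound on the fault rates, this is a fully polynomial randomized approximation scheme. It applies below, at and above threshold.

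**(ii).** For one observable, we show that the Bhattacharyya bound determines $P_*$ within a factor $n^2/\sqrt p$ (Theorem 4.1).

**(iii).** We construct polynomially many two-terminal problems that account for all but a negligible part of the failure probability (Theorem 4.2).

**(iv).** For each such problem, we give a splitting algorithm with polynomially bounded relative variance (Theorem 3.2).

The results concern the optimal decoder. We do not analyze minimum-weight decoding or the Markov chain of Bravyi and Vargo.

**Organization.** Section 2 introduces the tilted measures. Section 3 treats one pair of terminals, and Section 4 treats $P_*$. Section 5 gives examples and a negative result, and Section 6 concludes. The longer proofs are in the appendices.

**Notations.** Sets are identified with binary vectors, so $+$ denotes symmetric difference. A vertex or edge is identified with its singleton. Paths may be empty. For the desired accuracy $\varepsilon\in(0,1)$, put
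$$
b:=\sqrt p,\qquad M:=\big\lceil\max\{4n^3/p,\ k,\ 5/\varepsilon\}\big\rceil .
$$
"Polynomial" means polynomial in the input length, in $M$, and in the reciprocals of any accuracy parameter $\eta$ and failure probability $\delta$.

## 2. Tilted Measures for Syndromes

### 2.1. Square-root tilting

Let $h$ be a linear map from $\mathbb F_2^E$ to a binary vector space, such that $\partial D$ is a function of $h(D)$. We call $h(D)$ the *type* of $D$. We will take $h=\partial$ or $h=(\partial,o)$. For $F\subset E$, let $Z_F(\gamma):=\mathbb P(h(X\cap F)=\gamma)$, and define
$$
L_{F,a}(X):=\sqrt{\frac{Z_F(h(X\cap F)+a)}{Z_F(h(X\cap F))}},\qquad
B_F(a):=\mathbb E[L_{F,a}]=\sum_\gamma\sqrt{Z_F(\gamma)Z_F(\gamma+a)} .
$$
We omit $F$ when $F=E$.

Tilting by $L_{F,a}$ replaces the law of the type by the normalized geometric mean of that law and its shift by $a$. The normalizer $B_F(a)$ is a Bhattacharyya coefficient, so $B_F(a)\le B_F(0)=1$. Such quantities are also known as fidelity correlators (Lessa et al., 2025).

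**Lemma 2.1.**

(i) *If $F_1,F_2$ are disjoint subsets of $F$, then $B_F(a_1+a_2)\ge B_{F_1}(a_1)B_{F_2}(a_2)$. In particular, $B_F(a)$ is nondecreasing in $F$.*

(ii) *If $e\in F$, then $Z_F(\gamma+h(e))\ge pZ_F(\gamma)$ and $B_F(a+h(e))\ge bB_F(a)$.*

*Proof.* See Appendix A.1. ∎

### 2.2. Certificates

**Definition 2.1.** A *certificate* $\tau$ is a list $(F_1,a_1),\dots,(F_r,a_r)$ in which the edge sets $F_i$ are disjoint. We write $D\models\tau$ if, for every $i$, the set $D\cap F_i$ has a subset of type $a_i$. Set
$$
L_\tau:=\prod_i L_{F_i,a_i},\qquad B_\tau:=\mathbb E[L_\tau]=\prod_iB_{F_i}(a_i),
$$
$$
Y_\tau(X):=\Big(h(X\cap F_1),\dots,h(X\cap F_r),\ X\setminus\textstyle\bigcup_iF_i\Big).
$$

A certificate specifies only the region and the type of each piece. Hence one tilt $L_\tau$ can account for exponentially many paths.

Let $X^*$ be a *replica* of $X$, meaning that $X$ and $X^*$ are independent and identically distributed given $\partial X$. This is the usual coupling on the Nishimori line (Nishimori, 1981).

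**Lemma 2.2.** *For every certificate $\tau$ and every $\theta>0$,*
$$
\mathbb P(X+X^*\models\tau)\le B_\tau,\qquad
\mathbb P\big(X+X^*\models\tau,\ L_\tau(X)\le\theta^3\big)\le2\theta B_\tau .
$$

*Proof.* See Appendix A.2. ∎

**Lemma 2.3.** *Let $\mathcal C$ be a finite family of certificates whose edge sets lie in $F$. Suppose that every subset of $F$ of type $a$ satisfies some $\tau\in\mathcal C$. If $f\ge0$ is a function of $Y_\tau(X)$ for each $\tau\in\mathcal C$, then*
$$
\mathbb E[L_{F,a}f]\le\sum_{\tau\in\mathcal C}\sqrt{B_\tau\,\mathbb E[L_\tau f^2]} .
$$
*In particular, $B_F(a)\le\sum_{\tau\in\mathcal C}B_\tau$.*

*Proof.* See Appendix A.2. ∎

### 2.3. Computing syndrome probabilities

**Theorem 2.4 (From OpenAI, 2026; see also Liu and Meng, 2026, Theorem 1.1).** *There is a randomized algorithm that, given a finite simple graph, returns its number of perfect matchings within a factor $1\pm\eta$ with probability at least $1-\delta$. Its running time is polynomial in the input length, $1/\eta$ and $\log(1/\delta)$.*

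Write $\nu_F(T):=\mathbb P(\partial(X\cap F)=T)$ and $\nu:=\nu_E$.

**Lemma 2.5.** *In polynomial time one can*

(i) *approximate any $\nu_F(T)$ within a factor $1\pm\eta$, with probability at least $1-\delta$;*

(ii) *sample $X$ given $\partial X=T$ within total variation distance $\eta$, whenever $\nu(T)>0$.*

*Proof.* See Appendix A.3. ∎

**Remark 2.1.** Theorem 2.4 is used only in Lemma 2.5. For planar $G$ it can be replaced by the exact polynomial-time evaluation of weighted perfect matching sums in planar graphs (Kasteleyn, 1967).

## 3. Splitting for One Pair of Terminals

In this section $h=\partial$. Fix $F\subset E$ and vertices $s,t$ that are connected in $F$. Assume for now that $s\ne t$.

### 3.1. A greedy order of the edges

We reveal the edges one at a time, starting from $R_0=\emptyset$. Let $V_i$ consist of $t$ and the endpoints of the edges in $R_i$. Let $A_i$ be the set of vertices of $V_i$ that meet an edge of $F\setminus R_i$. Define
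$$
W_i:=\sum_{u\in A_i}L_{R_i,t+u},\qquad w_i:=\mathbb E[W_i].
$$
At step $i$, choose $u_i\in A_i$ with
$$
B_{R_i}(t+u_i)\ge w_i/(2n), \tag{1}
$$
and choose an edge $e_{i+1}\in F\setminus R_i$ at $u_i$. If $e_{i+1}$ meets $s$, stop and put $J:=i$. Otherwise put $R_{i+1}:=R_i\cup\{e_{i+1}\}$.

For $i\le J$, the graph $(V_i,R_i)$ is connected and does not contain $s$. Hence $A_i\neq\emptyset$ and $W_i>0$.

**Lemma 3.1.** *Let $0\le i\le j\le J$.*

(i) *We have $w_j\le nw_i$ and $w_J\le MB_F(s+t)$. If $i\geq1$, then $w_{i-1}\le Mw_i$.*

(ii) *With $W_{j|i}:=\mathbb E[W_j\mid X\cap R_i]$, we have $\mathbb E\big[W_{j|i}^2/W_i\big]\le M^2w_j^2/w_i$.*

*Proof.* See Appendix B.1. ∎

Part (ii) compares the tilted law at step $j$, restricted to $R_i$, with the tilted law at step $i$. Their chi-squared divergence is at most $M^2$, however far apart $i$ and $j$ are.

### 3.2. The splitting estimator

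**Theorem 3.2.** *A polynomial-time algorithm finds $R\subset F$ and $A\subset V$ such that, with probability at least $1-\delta$, the following hold for $W:=\sum_{u\in A}L_{R,t+u}$ and $w:=\mathbb E[W]$.*

(i) *Every path from $t$ to $s$ in $F$ satisfies the certificate $(R,t+u)$ for some $u\in A$.*

(ii) *$w\le MB_F(s+t)$.*

(iii) *Suppose that a procedure returns, on input $X$, a random $\Phi\in[0,1]$. Then $\mathbb E[W\Phi]$ can be estimated within $\eta w$, with probability at least $1-\delta$, using polynomial time and polynomially many calls to the procedure.*

*Proof.* See Appendix B.2. ∎

The theorem also holds for $s=t$, with $R=\emptyset$, $A=\{t\}$ and plain Monte Carlo.

## 4. Importance Sampling for the Failure Probability

If a coordinate of $o$ vanishes on all cycles, it is a function of the syndrome and can be deleted. If no coordinate remains, then $P_*=0$. We assume from now on that each coordinate is nonzero on some cycle.

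In Subsections 4.1 and 4.2 we take $k=1$ and $h=(\partial,o)$. A cycle $C$ is *odd* if $o(C)=1$, in which case its type is $\omega:=(\emptyset,1)$. Put $\beta:=B(\omega)$. A superscript $\partial$ marks quantities defined with $h=\partial$.

### 4.1. Characterization up to a polynomial factor

**Theorem 4.1.** *For $k=1$, we have $2P_*\le\beta\le 2n^2p^{-1/2}P_*$. In particular, $\beta\le MP_*$.*

*Proof.* See Appendix A.4. ∎

The first inequality is the classical Bhattacharyya bound. For a general binary testing problem, the converse bounds $\beta$ only by a multiple of $\sqrt{P_*}$.

### 4.2. A polynomial cover of the odd cycles

**Theorem 4.2.** *Let $k=1$. There are an absolute constant $c_0$ and a polynomial-time algorithm with the following property. With probability at least $1-\delta$, it returns a list of at most $M^2$ triples $(F,s,t)$, with $s,t$ connected in $F$, such that*

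(i) *$B_F^\partial(s+t)\le M^{c_0}P_*$ for every listed triple;*

(ii) *the following event has probability at most $P_*/M^2$: we have $o(X)\ne o(X^*)$, but for no listed triple does $(X+X^*)\cap F$ contain a path from $t$ to $s$.*

*Proof.* See Appendix C. ∎

### 4.3. The estimator

We return to general $k$.

**Theorem 4.3.** *There is a randomized algorithm that, given $G$, $(p_e)$, $(o_e)$ and $\varepsilon\in(0,1)$, returns $\widehat P$ with*
$$
\mathbb P\big(|\widehat P-P_*|\le\varepsilon P_*\big)\ge3/4 .
$$
*Its running time is polynomial in the input length, $1/p$ and $1/\varepsilon$.*

*Proof.* *Step 1: the mixture.* Apply Theorem 4.2 to each coordinate of $o$. The optimal failure probability for one coordinate is at most $P_*$. This gives at most $M^3$ triples, which we index by $\iota$.

For each triple, let $W^\iota$ and $w^\iota$ be given by Theorem 3.2. Put
$$
\mathcal W:=\sum_\iota W^\iota,\qquad \theta:=M^{-c_0-5}.
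$$
Then $\mathbb E[\mathcal W]\le M^{c_0+4}P_*$, so
$$
\theta\,\mathbb E[\mathcal W]\le P_*/M. \tag{2}
$$

Let $\mathcal E:=\{o(X)\ne o(X^*)\}$. On $\mathcal E$, except for an event of probability at most $kP_*/M^2$, the set $X+X^*$ satisfies a certificate $\tau$ for which $L_\tau$ is a term of $\mathcal W$. Since $L_\tau\le\mathcal W$, Lemma 2.2 and (2) give
$$
\mathbb P\big(\mathcal E,\ \mathcal W(X)\le\theta^3\big)\le P_*/M+2\theta\,\mathbb E[\mathcal W]\le3P_*/M. \tag{3}
$$

*Step 2: a bounded integrand.* Let $\pi(\sigma\mid T):=\mathbb P(o(X)=\sigma\mid\partial X=T)$, and set
$$
\varphi(T):=1-\max_\sigma\pi(\sigma\mid T),\qquad \kappa(T):=1-\sum_\sigma\pi(\sigma\mid T)^2 .
$$
Then $\varphi\le\kappa$ and $0\le2\varphi-\kappa\le2\varphi^2$. Put $\psi:=\varphi/\kappa\in[1/2,1]$, with $\psi:=1/2$ if $\kappa=0$.

Since $\mathbb P(\mathcal E\mid\partial X)=\kappa(\partial X)$, we have $P_*=\mathbb E[\psi(\partial X)\mathbf 1_{\mathcal E}]$. Define
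$$
\Phi:=\psi(\partial X)\,\mathbf 1_{\mathcal E}\,\frac{\theta^3}{\max\{\mathcal W(X),\theta^3\}}\in[0,1].
$$
By (3),
$$
0\le P_*-\theta^{-3}\sum_\iota\mathbb E[W^\iota\Phi]\le3P_*/M. \tag{4}
$$

*Step 3: simulating $\Phi$.* Given $X$, Lemma 2.5 lets us sample $X^*$ approximately and evaluate $\mathcal W(X)$ with small relative error. For $\eta>0$,
$$
0\le\psi-\frac{\varphi+\eta}{\kappa+2\eta}\le2\eta .
$$
Thus estimates of $\varphi$ and $\kappa$ within $\eta^2$ determine $\psi$ within $O(\eta)$. Polynomially many conditional samples give these estimates, by Hoeffding's inequality and a union bound over the $2^k$ classes.

Hence we can simulate, in polynomial time, a variable $\widehat\Phi\in[0,1]$ whose conditional mean given $X$ is always within $\theta^4$ of that of $\Phi$.

*Step 4: the output.* Estimate each $\mathbb E[W^\iota\widehat\Phi]$ within $\theta^4w^\iota$ by Theorem 3.2(iii). Return $\theta^{-3}$ times the sum of the estimates. By (2) and (4), the error is at most
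$$
3P_*/M+2\theta\,\mathbb E[\mathcal W]\le5P_*/M\le\varepsilon P_* .
$$
We have used at most $3M^3$ randomized guarantees, so $\delta=1/(12M^3)$ suffices for each. ∎

### 4.4. Discussion of computation

The median of independent runs has failure probability $\delta$ at an extra cost of $O(\log(1/\delta))$.

We have not optimized the polynomial. The proof gives $c_0=12525$, so the general algorithm is not practical. This constant comes entirely from Theorem 4.2, which is unnecessary when $k=1$ and all edges with $o_e=1$ meet one vertex, as in a planar memory. In that case, split this vertex into $s$ and $t$ according to the labels of its edges. Every odd cycle becomes a path from $t$ to $s$, and $B(s+t)=\beta$ in the split graph.

## 5. Examples and a Negative Result

### 5.1. Examples

**Example 1 (surface codes).** Under independent bit flips, the qubits of a surface code are the edges of $G$. Theorem 4.3 covers planar codes with any number of holes, toric codes and hyperbolic codes. It estimates the probability that at least one logical qubit is decoded wrongly.

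**Example 2 (noisy measurements).** Repeated faulty measurement of the checks gives a graph in space and time (Dennis et al., 2002). Theorem 4.3 applies with unequal rates and any number of rounds. It also applies to any circuit-level model with independent faults that each flip at most two of the detectors shown to the decoder.

**Example 3 (cycle codes).** Take $o(X)=X$. Then $P_*$ is the maximum-likelihood block error probability, on the binary symmetric channel, of a classical code in which each bit enters at most two parity checks.

### 5.2. A negative result

Theorem 4.3 does not extend to arbitrary parity-check matrices in place of $\partial$, unless $\mathrm{NP}=\mathrm{RP}$.

Consider a binary linear code of length $m\geq2$ and minimum distance $d_{\min}$. Take $o(X)=X$ and $p_e=m^{-6}$. Every decoder fails on the zero word or on a given lightest nonzero codeword. A minimum-weight decoder fails only if $X$ contains at least half of a nonzero codeword. Therefore
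$$
\tfrac12m^{-6d_{\min}}\le P_*\le\sum_{j\ge d_{\min}}(2m\sqrt p)^j\le2m^{-d_{\min}} .
$$
An approximation of $P_*$ would thus give $d_{\min}$ within a constant factor. This is impossible in randomized polynomial time unless $\mathrm{NP}=\mathrm{RP}$ (Dumer, Micciancio and Sudan, 2003).

## 6. Conclusions

For graphlike error models, the optimal failure probability can be approximated in polynomial time at every fixed noise level, however small that probability is.

Two questions remain. The first is whether the running time can be made polynomial in $\log(1/p)$. The second is whether the exponents can be reduced enough for practical use.

## References

Aizenman, M. (1982). Geometric analysis of $\phi^4$ fields and Ising models. *Comm. Math. Phys.* **86** 1–48.

arXiv:2612.50595. Syndrome-based estimation of low logical error rates by error-stratified sampling with dynamic programming. Preprint.

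Beverland, M. E., Carroll, M., Cross, A. W. and Yoder, T. J. (2025). Fail fast: techniques to probe rare events in quantum error correction. arXiv:2511.15177.

Bravyi, S., Suchara, M. and Vargo, A. (2014). Efficient algorithms for maximum likelihood decoding in the surface code. *Phys. Rev. A* **90** 032326.

Bravyi, S. and Vargo, A. (2013). Simulation of rare events in quantum error correction. *Phys. Rev. A* **88** 062308.

Campanino, M., Ioffe, D. and Velenik, Y. (2008). Fluctuation theory of connectivities for subcritical random cluster models. *Ann. Probab.* **36** 1287–1321.

Dean, T. and Dupuis, P. (2009). Splitting for rare event simulation: a large deviation approach to design and analysis. *Stochastic Process. Appl.* **119** 562–587.

Dennis, E., Kitaev, A., Landahl, A. and Preskill, J. (2002). Topological quantum memory. *J. Math. Phys.* **43** 4452–4505.

Dumer, I., Micciancio, D. and Sudan, M. (2003). Hardness of approximating the minimum distance of a linear code. *IEEE Trans. Inform. Theory* **49** 22–37.

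Feng, W., Fu, Y. and Guo, H. (2026). Approximating two-terminal network reliability. arXiv:2608.02523.

Fisher, M. E. (1966). On the dimer solution of planar Ising models. *J. Math. Phys.* **7** 1776–1781.

Fowler, A. G. (2013). Analytic asymptotic performance of topological codes. *Phys. Rev. A* **87** 040301.

Griffiths, R. B., Hurst, C. A. and Sherman, S. (1970). Concavity of magnetization of an Ising ferromagnet in a positive external field. *J. Math. Phys.* **11** 790–795.

Haruna, J. and Murakami, K. (2026). Fast and accurate rare-event simulation by Markov chain Monte Carlo for general quantum codes. arXiv:2610.35498.

Kasteleyn, P. W. (1967). Graph theory and crystal physics. In *Graph Theory and Theoretical Physics* 43–110. Academic Press.

Lessa, L. A., Ma, R., Zhang, J.-H., Bi, Z., Cheng, M. and Wang, C. (2025). Strong-to-weak spontaneous symmetry breaking in mixed quantum states. *PRX Quantum* **6** 010344.

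Liu, C. and Meng, B. (2026). A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803.

Mullan, M., Weippert, M. and Brown, W. (2026). Improved methods for determining quantum error correcting code performance and fault tolerance. arXiv:2607.27153.

Nishimori, H. (1981). Internal energy, specific heat and correlation function of the bond-random Ising model. *Progr. Theoret. Phys.* **66** 1169–1181.

OpenAI (2026). A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, github.com/openai/math.

Sadowsky, J. S. and Bucklew, J. A. (1990). On large deviations theory and asymptotically efficient Monte Carlo estimation. *IEEE Trans. Inform. Theory* **36** 579–588.

Simon, B. (1980). Correlation inequalities and the decay of correlations in ferromagnets. *Comm. Math. Phys.* **77** 111–126.

Song, Y. and Fellouris, G. (2025). Efficient importance sampling for wrong exit probabilities over combinatorially many rare regions. arXiv:2509.14596.

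Tobias, Z., Breuckmann, N. P. and Placke, B. (2026). Optimal decoding with the worm. arXiv:2603.05428.

van den Berg, J. and Kesten, H. (1985). Inequalities with applications to percolation and reliability. *J. Appl. Probab.* **22** 556–569.

## Appendix A: Proofs regarding the tilted measures

### A.1. Proof of Lemma 2.1

The law $Z_{F_1\cup F_2}$ is the convolution of $Z_{F_1}$ and $Z_{F_2}$. By the Cauchy–Schwarz inequality,
$$
\sqrt{Z_{F_1\cup F_2}(\gamma)Z_{F_1\cup F_2}(\gamma+a_1+a_2)}\ge\sum_y\sqrt{Z_{F_1}(y)Z_{F_1}(y+a_1)}\sqrt{Z_{F_2}(\gamma+y)Z_{F_2}(\gamma+y+a_2)} .
$$
Summing over $\gamma$ proves (i) for $F=F_1\cup F_2$. Taking $a_2=0$ gives monotonicity, and hence the general case.

Toggling $e$ multiplies the probability of a configuration by at least $p$. This proves the first claim of (ii), and the second follows from it. ∎

### A.2. Proofs of Lemmas 2.2 and 2.3

Let $X'$ be an independent copy of $X$. If $c(D)\subset D$ is a function of $D$, then the *switching map*
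$$
(X,X')\mapsto\big(X+c(X+X'),\ X'+c(X+X')\big)
$$
preserves $X+X'$ and $X\cap X'$. It is therefore an involution that preserves probability.

**Lemma A.1.** *For every certificate $\tau$,*
$$
\mathbb P\big(X+X'\models\tau\mid Y_\tau(X),Y_\tau(X')\big)\le\min\{1,\ L_\tau(X)^2L_\tau(X')^2\}\le L_\tau(X)L_\tau(X').
$$
*The same holds with $X^*$ in place of $X'$.*

*Proof.* The restrictions of $(X,X')$ to the sets $F_i$ are conditionally independent. So it suffices to treat one pair $(F,a)$, and we may work with configurations in $F$.

For each $D\subset F$ that has a subset of type $a$, fix one such subset $c(D)$. Consider the pairs with types $(y,y')$ and $X+X'\models(F,a)$. Switching maps them injectively to pairs with types $(y+a,y'+a)$. Their total probability is thus at most $Z_F(y+a)Z_F(y'+a)$. Dividing by $Z_F(y)Z_F(y')$ gives the bound.

The law of $(X,X^*)$ has density $\mathbf 1\{\partial X=\partial X'\}/\nu(\partial X)$ with respect to that of $(X,X')$. This density is a function of the conditioning variables, so the conditional laws agree. ∎

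*Proof of Lemma 2.2.* Let $\mathcal A:=\{X+X^*\models\tau\}$, $L:=L_\tau(X)$ and $L^*:=L_\tau(X^*)$. By Lemma A.1 and conditional independence,
$$
\mathbb P(\mathcal A\mid\partial X)\le\mathbb E[L\mid\partial X]^2,\qquad
\mathbb P(\mathcal A,\ LL^*\le\theta^2\mid\partial X)\le\theta^2\,\mathbb E[L\mid\partial X]^2 .
$$
A probability is at most its square root. Hence $\mathbb P(\mathcal A)\le B_\tau$ and $\mathbb P(\mathcal A,\ LL^*\le\theta^2)\le\theta B_\tau$.

If $L\le\theta^3$ and $LL^*>\theta^2$, then $L^*>1/\theta$. By Markov's inequality, this has probability at most $\theta B_\tau$. ∎

*Proof of Lemma 2.3.* Put $\Gamma:=h(X\cap F)$. Let $I_\gamma$ be the indicator that $\Gamma=\gamma$ and $h(X'\cap F)=\gamma+a$. Sum over those $\gamma$ for which $\mathbb E[I_\gamma]=Z_F(\gamma)Z_F(\gamma+a)$ is positive. Then
$$
\mathbb E[L_{F,a}f]=\sum_\gamma\frac{\mathbb E[f(X)I_\gamma]}{\sqrt{\mathbb E[I_\gamma]}}\le\sum_\gamma\sqrt{\mathbb E[f(X)^2I_\gamma]} .
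$$
When $I_\gamma=1$, the set $(X+X')\cap F$ has type $a$ and so satisfies some $\tau\in\mathcal C$. Both $f(X)$ and $I_\gamma$ are functions of $(Y_\tau(X),Y_\tau(X'))$. Lemma A.1 therefore gives
$$
\mathbb E[f(X)^2I_\gamma]\le\sum_\tau\mathbb E[L_\tau f^2;\ \Gamma=\gamma]\ \mathbb E[L_\tau;\ \Gamma=\gamma+a].
$$
Use subadditivity of the square root in $\tau$, and then the Cauchy–Schwarz inequality in $\gamma$. ∎

### A.3. Proof of Lemma 2.5

We use the construction of Fisher (1966). Up to a known factor, $\nu_F(T)$ is the total weight of the sets $D\subset F$ with $\partial D=T$, where $e$ has weight $p_e/(1-p_e)$. Linear algebra decides whether this sum is zero, so suppose it is positive. All new edges below have weight one.

Replace each vertex of degree greater than three by a path of vertices of degree at most three. Only one of them inherits membership of $T$. Each $D$ extends uniquely to the new graph.

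Next, replace each vertex by a clique with one port for each incident edge. The ports whose edges are unused can be matched within the clique exactly when their number is even, and then uniquely. Where the opposite parity is required, insert a new vertex between one port and its edge. The sets $D$ now correspond to perfect matchings of the same weight. These steps can be done so as to preserve planarity.

To remove the weights, first multiply all of them by a common denominator. For an edge $uv$ of integer weight $K$, take an acyclic digraph of size $O(1+\log K)$ with exactly $K$ paths from $u$ to $v$. Split each internal vertex into an entrance and an exit joined by an edge, and forget orientations. This gadget has $K$ matchings covering its interior and both terminals, one covering only its interior, and none covering its interior and exactly one terminal. Theorem 2.4 now gives (i).

For (ii), decide the edges one at a time, using (i) and
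$$
\nu_F(T)=(1-p_e)\,\nu_{F\setminus\{e\}}(T)+p_e\,\nu_{F\setminus\{e\}}(T+\partial e).\qquad∎
$$

### A.4. Proof of Theorem 4.1

We have $2P_*=\sum_\gamma\min\{Z(\gamma),Z(\gamma+\omega)\}\le\beta$.

Since $G$ is connected and has an odd cycle, $Z(T,\sigma)>0$ whenever $|T|$ is even. Fix such a $\gamma=(T,\sigma)$, and put $\rho(a):=Z(\gamma+a)/Z(\gamma+a+\omega)$.

Suppose that $h(X)=\gamma$ and $h(X')=\gamma+\omega$. Then $D=X+X'$ contains an odd cycle. Traverse it, and let $0=a_0,a_1,\dots,a_l=\omega$ be the types of its initial segments.

We have $\rho(a_l)=1/\rho(a_0)$. By Lemma 2.1(ii), consecutive values of $\rho$ differ by a factor of at most $p^{-2}$. Hence $p\le\rho(a_i)\le1/p$ for some $i$. Let $c(D)$ be such a segment, chosen as a function of $D$.

The type of $c(D)$ lies in $\mathcal P:=\{(S,\sigma):|S|\in\{0,2\}\}$, and $|\mathcal P|\le n^2$. Switching along $c(D)$ gives
$$
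Z(\gamma)Z(\gamma+\omega)\le\sum_{a\in\mathcal P:\ p\le\rho(a)\le1/p}Z(\gamma+a)Z(\gamma+a+\omega)\le\frac1p\sum_{a\in\mathcal P}\min\{Z(\gamma+a),Z(\gamma+a+\omega)\}^2 .
$$
Take square roots and sum over $\gamma$. This yields $\beta\le p^{-1/2}n^2\cdot2P_*$. ∎

## Appendix B: Proofs regarding splitting

### B.1. Proof of Lemma 3.1

Let $v\in A_j$. Every $D\subset R_j$ with $\partial D=t+v$ contains a path from $t$ to $v$. We use two pieces of this path.

Its longest initial segment in $R_i$ ends at a vertex $u\in A_i$. Indeed, either the next edge lies outside $R_i$, or $u=v$, and $v$ meets $F\setminus R_j$. Its segment after the last vertex $u'$ in $V_i$ lies in $R_j\setminus R_i$. Thus
$$
D\models\big((R_i,t+u),\ (R_j\setminus R_i,u'+v)\big)\quad\text{for some }u\in A_i,\ u'\in V_i. \tag{5}
$$
Using only the first piece, Lemma 2.3 gives $B_{R_j}(t+v)\le w_i$. Hence $w_j\le nw_i$.

We next show that
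$$
B_{R_i}(t+u')\ge\frac{b\,w_l}{2n^2}\qquad\text{for }u'\in V_i,\quad\max\{i-1,0\}\le l\le J. \tag{6}
$$
For $u'=t$ this holds because $w_l\le n$. Otherwise $u'$ was first reached by an edge from $u_{i'}$ for some $i'<i$. Lemma 2.1 and (1) give $B_{R_i}(t+u')\ge bw_{i'}/(2n)$, and $w_{i'}\ge w_l/n$.

Taking $l=i-1$ and $u'\in A_i$ in (6) gives $w_{i-1}\le Mw_i$. Also $B_F(s+t)\ge bB_{R_J}(t+u_J)\ge bw_J/(2n)$. This proves (i).

By Lemma 2.1(i) and (6), for $u'\in V_i$,
$$
B_{R_j\setminus R_i}(u'+v)\le\frac{B_{R_j}(t+v)}{B_{R_i}(t+u')}\le\frac{2n^2}{b\,w_i}B_{R_j}(t+v).
$$
Let $f\ge0$ be a function of $\partial(X\cap R_i)$. Apply Lemma 2.3 to the certificates in (5), and use independence and the Cauchy–Schwarz inequality in $u$:
$$
\begin{aligned}
\mathbb E[L_{R_j,t+v}f]&\le\sum_{u'\in V_i}B_{R_j\setminus R_i}(u'+v)\sum_{u\in A_i}\sqrt{B_{R_i}(t+u)\,\mathbb E[L_{R_i,t+u}f^2]}\\
&\le\frac{M}{w_i}B_{R_j}(t+v)\sqrt{w_i\,\mathbb E[W_if^2]} .
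\end{aligned}
$$
Summing over $v\in A_j$ gives $\mathbb E[W_jf]\le Mw_j\sqrt{\mathbb E[W_if^2]/w_i}$.

Now take $f=W_{j|i}/W_i$, which is a function of $\partial(X\cap R_i)$. Both expectations then equal $\mathbb E[W_{j|i}^2/W_i]$, and (ii) follows. ∎

### B.2. Proof of Theorem 3.2

We take $R=R_J$ and $A=A_J$. Since $s\notin V_J$, every path from $t$ to $s$ in $F$ has a first edge outside $R_J$, and this edge starts in $A_J$. This gives (i). Lemma 3.1 gives (ii). It remains to make the choices in (1) and to prove (iii).

*Step 1: a branching process.* Suppose that $R_0,\dots,R_j$ have been constructed, along with estimates $\widehat w_0,\dots,\widehat w_{j-1}$ that are correct within a factor 2. Suppose for now that we can evaluate fixed functions $\widehat W_i$ that are within a factor 2 of $W_i$.

For an integer $N$, put $\lambda_0:=N$ and $\lambda_i:=N\widehat W_i/\widehat w_{i-1}$. By Lemma 3.1(i),
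$$
\lambda_i\ge\frac{NW_i}{4Mw_i},\qquad\mathbb E[\lambda_i]\le4nN. \tag{7}
$$

A particle of generation $i$ is a subset of $R_i$. Generation 0 consists of $N$ empty sets. A particle $\xi$ of generation $i-1$ has two possible extensions $\xi'\subset R_i$. For each of them, it independently produces a number of copies of $\xi'$ with mean
$$
\mathbb P(X\cap R_i=\xi'\mid X\cap R_{i-1}=\xi)\,\frac{\lambda_i(\xi')}{\lambda_{i-1}(\xi)} .
$$
This number is obtained by rounding the mean randomly to an adjacent integer, so its variance is at most its mean.

By induction, the expected number of copies of $\xi$ in generation $i$ is $\mathbb P(X\cap R_i=\xi)\lambda_i(\xi)$. Thus each generation has expected size at most $4nN$.

*Step 2: its variance.* Give each particle $\xi$ of generation $j$ an independent score $\Psi\in[0,2W_j(\xi)]$ with mean $\phi(\xi)$. Put $\phi_i:=\mathbb E[\phi(X\cap R_j)\mid X\cap R_i]$, and define
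$$
\Sigma_i:=\sum_{\xi\text{ in generation }i}\frac{\phi_i(\xi)}{\lambda_i(\xi)},\qquad
\widehat\Sigma:=\sum_{\xi\text{ in generation }j}\frac{\Psi}{\lambda_j(\xi)} .
$$
Then $\Sigma_0,\dots,\Sigma_j,\widehat\Sigma$ is a martingale with $\Sigma_0=\mathbb E[\phi]$. By (7) and Lemma 3.1(ii),
$$
\mathbb E[(\Sigma_i-\Sigma_{i-1})^2]\le\mathbb E[\phi_i^2/\lambda_i]\le\frac{16Mw_i}{N}\,\mathbb E\big[W_{j|i}^2/W_i\big]\le\frac{16M^3w_j^2}{N} .
$$
The last increment has second moment at most $\mathbb E[4W_j^2/\lambda_j]$, which obeys the same bound. Hence
$$
\operatorname{Var}(\widehat\Sigma)\le16(m+1)M^3w_j^2/N .
$$
By Chebyshev's inequality, a polynomial $N$ suffices to estimate $\mathbb E[\phi]$ within $\eta w_j$ with probability at least $1-\delta$. By Markov's inequality, we may impose a polynomial cap on the population at an extra failure probability $\delta$.

*Step 3: choosing the scores.* For each $u\in A_j$, use an accurate approximation of $L_{R_j,t+u}$ as the score, and estimate $B_{R_j}(t+u)$ within $w_j/(4n)$. The vertex with the largest estimate satisfies (1). The sum of the estimates serves as $\widehat w_j$. Repeating with fresh particles constructs the whole order.

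For (iii), take $j=J$. Extend each particle to all of $E$ by independent faults, and call the given procedure. Use $\Phi$ times an accurate approximation of $W_J$ as the score. A relative error $\eta/2$ in $W_J$ causes a bias of at most $\eta w_J/2$.

*Step 4: the approximate functions.* All required values of $L_{R_i,t+u}$ come from Lemma 2.5(i). Store each value when it is first computed. Equivalently, independent answers to all possible queries are drawn in advance.

Replace every inaccurate answer in this table by an accurate one, and condition on the resulting table. Steps 1–3 then apply. The actual algorithm differs only if it encounters an inaccurate answer. It makes polynomially many queries, so this probability can be made smaller than any prescribed inverse polynomial. A union bound over all runs completes the proof. ∎

## Appendix C: Proofs regarding the cover of odd cycles

Here $k=1$ and $h=(\partial,o)$. Let $\widetilde V:=V\times\mathbb F_2$, viewed as a subset of $\mathbb F_2^V\times\mathbb F_2$. The two *lifts* of $v\in V$ are $(v,0)$ and $(v,1)$. For $x\in\widetilde V$, write $\bar x:=x+\omega$ for its *mirror image*, and use the same notation for sets.

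The double cover $\widetilde G$ joins $x$ to $x+h(e)$ whenever $e$ meets the projection of $x$. We use the following fact repeatedly.

> An edge set of type $x+y$ contains either an odd cycle or a path that lifts to a path from $x$ to $y$.

To see this, decompose the set into cycles and one path. If no cycle is odd, the path has type $x+y$.

### C.1. An approximate triangle inequality

**Lemma C.1.** *If $x,y,z\in\widetilde V$ and $0<q\le B(y+z)$, then*
$$
B(x+y)\le Mq^{-1}B(x+z)+M^4q^{-2}\beta .
$$
*The same holds with any subset of $E$ in place of $E$, with $\beta$ defined for that subset.*

*Proof.* The argument does not use connectivity or the existence of an odd cycle. Put $q':=q/(2n)$ and $q'':=bq'$, so that $q''\ge2n^2q/M$.

Start with $R=\emptyset$ and $U=\{z\}$. As long as possible, choose $u\in U$ with $B_R(z+u)\ge q'$ and an edge $e\notin R$ at its projection. If $u+h(e)\in\bar U$, *abort*. Otherwise add $e$ to $R$ and $u+h(e)$ to $U$.

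Throughout, $U\cap\bar U=\emptyset$ and each edge of $R$ has a lift inside $U$. Thus $R$ has no odd cycle. By Lemma 2.1,
$$
B_R(z+u)\ge q''\quad(u\in U),\qquad\zeta:=\min_{u,u'\in U}B_R(u+u')>0 .
$$

*Case 1: the process aborts.* Then $u+u'+h(e)=\omega$ for some $u'\in U$. Hence $\beta\ge b\zeta$.

*Case 2: it ends with $y\notin U$.* A lifted path from $z$ to $y$ has a first edge outside $R$. This edge starts at some $u\in U$, and $B_R(z+u)<q'$ by the stopping rule. Lemma 2.3 gives $q\le B(y+z)\le\beta+nq'$. Hence $\beta\ge q/2$.

*Case 3: it ends with $y\in U$.* Consider a lifted path from $x$ to $y$. If its first vertex in $U\cup\bar U$ is some $u\in U$, it satisfies the certificate $(E\setminus R,x+u)$. Otherwise it has a segment from $\bar U$ to $U$ with no interior vertex in $U\cup\bar U$. It then satisfies $(E\setminus R,u+u'+\omega)$ for some $u,u'\in U$.

By Lemma 2.1(i),
$$
B_{E\setminus R}(x+u)\le B(x+z)/q'',\qquad B_{E\setminus R}(u+u'+\omega)\le\beta/\zeta .
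$$
Lemma 2.3 now gives
$$
B(x+y)\le\beta+nB(x+z)/q''+n^2\beta/\zeta. \tag{8}
$$

If there is no odd cycle, then $\beta=0$. Only Case 3 can occur, and (8) proves the lemma in this special case.

In general, apply the special case to the edge set $R$ and the points $u,z,u'$. This yields
$$
\zeta\ge(q'')^2/M\ge4n^4q^2/M^3 .
$$
In Cases 1 and 2 we then have $M^4q^{-2}\beta\ge1$, so the claim is trivial. In Case 3 it follows from (8). ∎

### C.2. Construction of the list

Put $q:=M^{-61}$ and $Q:=M^{62}$.

For $a=(S,\sigma_0)$ with $|S|$ even, we can estimate $B(a)$ to any inverse polynomial additive accuracy. Indeed, let
$$
\chi(T):=\sum_\sigma\sqrt{\pi(\sigma\mid T)\,\pi(\sigma+\sigma_0\mid T+S)} .
$$
Then $\chi(T+S)=\chi(T)$. With $T=\partial X$ in the expectation below, symmetrization gives
$$
B(a)=\sum_T\chi(T)\sqrt{\nu(T)\nu(T+S)}=\mathbb E\left[\chi(T)\,\frac{2\sqrt{\nu(T)\nu(T+S)}}{\nu(T)+\nu(T+S)}\right].
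$$
Both factors lie in $[0,1]$ and can be approximated by Lemma 2.5. Plain Monte Carlo therefore suffices.

Estimate $B(a)$ within $q/2$, once for each type $a=x+y$ with $x,y\in\widetilde V$. From now on, assume that all these estimates are accurate. Join $x$ and $y$ if the estimate is at least $3q/2$, and let $d$ be the resulting graph distance on $\widetilde V$. Then $d(\bar x,\bar y)=d(x,y)$, and
$$
B(x+y)\ge2q\ \Longrightarrow\ d(x,y)\le1\ \Longrightarrow\ B(x+y)\ge q. \tag{9}
$$
Since $b\ge2q$, neighbors in $\widetilde G$ are at distance one. The graph $\widetilde G$ is connected, so $d$ is finite.

If $d(y,z)\le1$, Lemma C.1 gives $B(x+y)\le QB(x+z)+Q^3\beta$. Iterating along a shortest path from $y$ to $\bar x$, and using $B(x+\bar x)=\beta$, we obtain
$$
B(x+y)\le Q^{d(y,\bar x)+3}\beta. \tag{10}
$$
Let $\ell:=\min_xd(x,\bar x)$. Taking $y=x$ in (10) gives
$$
\beta\ge Q^{-\ell-3}. \tag{11}
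$$

If $\ell<200$, return the single triple $(\emptyset,t,t)$ for any vertex $t$. Then (ii) of Theorem 4.2 is trivial. Part (i) holds with $c_0=62\cdot202+1=12525$, by (11) and Theorem 4.1.

Assume now that $\ell\ge200$. For $y\in\widetilde V$, let $H_y$ contain one lift of each vertex, namely one that is nearest to $y$. For $x,y\in\widetilde V$ and an integer $1\le c\le2n$, put
$$
U_{x,y,c}:=\{v\in H_y:d(x,v)\le c\}\ \cup\ \{\bar v:v\in H_y,\ d(x,v)>c\}.
$$
This set also contains exactly one lift of each vertex. Let $F_{x,y,c}$ consist of the edges that have a lift inside it.

For all $u,u'\in U_{x,y,c}$ with $d(u',\bar u)\le10$, list the triple $(F_{x,y,c},s,t)$, where $s,t$ are the projections of $u,u'$. Discard it if $s$ and $t$ are not connected in $F_{x,y,c}$. The list has at most $8n^5\le M^2$ entries.

For $D\subset F=F_{x,y,c}$, the type $h(D)$ is the sum of the lifts in $U_{x,y,c}$ of the vertices of $\partial D$. Therefore
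$$
B_F^\partial(s+t)=B_F(u+u')\le B(u+u')\le Q^{13}\beta\le M^{c_0}P_* .
$$
This proves (i) of Theorem 4.2.

### C.3. Supporting lemmas

For $v\in V$, let $K(v)$ be the set of $v'\in V$ such that $B(x+x')\ge2q/b$ for some lifts $x,x'$ of $v,v'$. Note that $v\in K(v)$. These sets are used only in the analysis.

A *skeleton of length $r$* of a cycle $C$ is a sequence $v_0,\dots,v_r$ of its vertices with the following properties. For $1\le j\le r$, with $S_j:=\bigcup_{i<j}K(v_i)$,

- $v_j$ has a neighbor in $S_j$;
- $C$ contains a path that starts at $v_j$, has no vertex in $S_j$, and ends outside $K(v_j)$.

The $v_j$ are distinct. Hence every cycle has a *maximal* skeleton, meaning one that cannot be extended.

**Lemma C.2.** *The probability that $X+X^*$ contains a cycle with a skeleton of length greater than $21\ell/20$ is at most $P_*/M^2$.*

*Proof.* Truncate the skeleton to length $r:=\lfloor21\ell/20\rfloor+1$. For $1\le j\le r$, let $F_j$ consist of the edges with an endpoint in $K(v_j)$ and none in $S_j$. These sets are disjoint and depend only on the sequence.

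Stop the $j$th path at its first vertex outside $K(v_j)$. It lies in $F_j$, and its type $a_j$ satisfies $B_{F_j}(a_j)\le B(a_j)<2q/b$. Given $v_j$, there are at most $2n$ choices of $a_j$.

By Lemma 2.2 and a union bound, the probability is at most
$$
n^{r+1}(2n)^r(2q/b)^r\le M(Mq)^r\le M^{1-63\ell}.
$$
By (11), this is at most $M^{187-\ell}\beta$. Since $\ell\ge200$ and $\beta\le MP_*$, the lemma follows. ∎

**Lemma C.3.** *Suppose that an odd cycle $C$ has a maximal skeleton of length $r\le21\ell/20$. Then, for some listed triple $(F,s,t)$, the set $C\cap F$ contains a path from $t$ to $s$.*

*Proof.* Put $\Delta:=\ell/20$. The preimage $\widetilde C$ of $C$ in $\widetilde G$ is a single cycle, invariant under the mirror map. All distances below refer to $d$.

*Step 1: a tree close to $\widetilde C$.* Choose a lift $x_0$ of $v_0$. Each later $v_j$ has a neighbor in $K(v_i)$ for some $i<j$. By Lemma 2.1(ii) and (9), it has a lift $x_j$ at distance one from $x_i$. This defines a tree $\mathcal T$ with $r+1$ nodes.

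Every vertex $v$ of $C$ has a lift within distance 2 of $\mathcal T$. This is clear if $v\in S_{r+1}$. Otherwise follow $C$ from $v$ to the last vertex $v'$ before entering $S_{r+1}$. Maximality forces $v\in K(v')$, and $v'$ has a lift within distance one of $\mathcal T$.

Thus $\widetilde C$ is covered by the 2-neighborhoods of $\mathcal T$ and $\overline{\mathcal T}$, and it meets both. Since it is connected, there are nodes $y_0,y_g$ of $\mathcal T$ with $d(y_g,\bar y_0)\le5$. Let $y_0,\dots,y_g$ be the tree path between them, which we call the *trunk*. Then
$$
\ell-5\le d(y_0,y_g)\le g\le\ell+\Delta .
$$
At most $\Delta+5$ nodes lie off the trunk, so every node is within $\Delta+5$ of it. Set $x:=y_0$ and $y:=y_{\lfloor g/2\rfloor}$.

*Step 2: points far from $y$.* Suppose that $v\in\widetilde V$ is within distance 2 of $\mathcal T$ and that $d(v,y)\ge\ell/2-1$. We claim that
$$
\text{one of }d(x,v),\ d(x,\bar v)\text{ is less than }\ell/4-1,\text{ and the other exceeds }3\ell/4+1. \tag{12}
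$$
Indeed, $v$ is within $\Delta+7$ of some $y_i$. Hence $|i-\lfloor g/2\rfloor|\ge\ell/2-\Delta-8$, which gives $\min\{i,g-i\}\le3\Delta/2+9$.

So the distance from $v$ to $x$ or to $\bar x$ is at most $5\Delta/2+21$, which is less than $\ell/4-1$. The claim follows because $d(x,v)+d(x,\bar v)\ge\ell$.

*Step 3: choosing $c$.* Call $d(x,\cdot)$ the *height*. The trunk attains every height from $0$ to $\ell-5$. Since $\mathcal T$ has at most $\ell+\Delta+1$ nodes, at most $\Delta+5$ of these heights are attained by more than one node.

We have $5(\Delta+5)<\ell/2-1$. Hence there is an integer $c\in[\ell/4,3\ell/4]$ such that each height from $c-2$ to $c+2$ is attained by exactly one node. Note that $c\le\ell\le2n$.

The trunk steps between each two consecutive heights in this range. Therefore these five nodes are within distance 2 of the node $z$ of height $c$. Put $H:=H_y$ and $U:=U_{x,y,c}$.

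*Step 4: locating the crossings.* A *crossing* is an edge of $\widetilde C$ with exactly one endpoint in $U$. The set of crossings is invariant under the mirror map. We show that each crossing has both endpoints within distance 5 of $z$, or both within distance 5 of $\bar z$.

First consider an edge $vv'$ of $\widetilde C$ with $v\in H$ and $v'\notin H$. Then
$$
d(v,y)\le d(v,\bar y)\le d(v,y)+2,\qquad d(v,y)+d(v,\bar y)\ge\ell .
$$
So both $v$ and $\bar v$ are at distance at least $\ell/2-1$ from $y$. One of them is within distance 2 of $\mathcal T$, so (12) holds.

Since $d(\bar v,\bar v')\le1$, exactly one of $d(x,v)$ and $d(x,\bar v')$ is at most $c$. Now $v\in U$ exactly when $d(x,v)\le c$, and $v'\in U$ exactly when $d(x,\bar v')>c$. Hence $vv'$ is not a crossing.

After applying the mirror map if necessary, a crossing therefore has both endpoints in $H$. Their heights are $c$ and $c+1$. Let $v$ be the endpoint of height $c$. Since $v\in H$, we have $d(\bar v,y)\ge\ell/2$.

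If $\bar v$ were within distance 2 of $\mathcal T$, then (12) would contradict $c\in[\ell/4,3\ell/4]$. So $v$ is within distance 2 of a node of $\mathcal T$, whose height lies between $c-2$ and $c+2$. Step 3 gives $d(v,z)\le4$, as required.

*Step 5: the path.* The cycle $\widetilde C$ meets both $U$ and $\bar U$, so it has crossings. By symmetry, some are near $z$ and some are near $\bar z$. Choose two consecutive crossings of different kinds.

After applying the mirror map if necessary, the arc between them lies in $U$. Its endpoints $u,u'$ satisfy $d(u',\bar u)\le10$. Its projection is a path in $C\cap F_{x,y,c}$ between the terminals of a listed triple. ∎

### C.4. Proof of Theorem 4.2

The list was constructed in Appendix C.2, where (i) was proved and the case $\ell<200$ was settled.

Let $\ell\ge200$. If $o(X)\ne o(X^*)$, then $X+X^*$ contains an odd cycle. By Lemma C.2, outside an event of probability at most $P_*/M^2$, this cycle has a maximal skeleton of length at most $21\ell/20$. Lemma C.3 then gives the required path, which proves (ii). ∎
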